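\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ft}{\tilde f}
\newcommand{\w}{\text{w}}
\newcommand{\eq}{\text{eq}}
\newcommand{\tb}{\bar\theta}
\newcommand{\tbd}{\dot{\bar\theta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\title{Axion Friction on Bubble Walls to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We compute the pressure that an axion background exerts on a thin, relativistic bubble wall, to all orders in the change of the decay constant across the interface. The result holds for an arbitrary axion potential, includes the expansion of the universe, and comes with an error bound. Beyond leading order the pressure is sensitive to the curvature of the bubble and to its past history, yet the coupled axion-wall system still reduces to linear ordinary differential equations. We solve these for frozen and for oscillating axions. In the frozen case the wall reaches a terminal velocity that is linearly stable. In the oscillating case the usual force balance fixes only the time average of $\gamma^{-2}$. A wall of small inertia advances in bursts, and places about half of the released energy in harmonics of the reflected axion shell, with a spectrum falling as $\omega^{-4/3}$. A wall of large inertia has a nearly constant $\gamma$-factor, but is unstable to the growth of ripples, at a rate that we obtain in closed form.
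}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Many extensions of the Standard Model predict a first order phase transition in the early universe. What we might observe of such an event depends on how fast the bubble walls move, and on where the released energy ends up~\cite{Caprini:2019egz}. Both questions are decided by the friction on the walls. This is usually attributed to the thermal plasma~\cite{Bodeker:2009qy,Bodeker:2017cim}, but light fields far from equilibrium can also contribute. Axions are natural candidates, since the misalignment mechanism leaves behind a coherent background $\tb(t)$~\cite{Preskill:1982cy,Abbott:1982af,Dine:1982ah}.

An operator $\phi^2(\partial_\mu\theta)^2$ coupling the axion to the order parameter $\phi$ respects the shift symmetry. It makes the decay constant change from $f^2$ outside a bubble to $\ft^2=f^2+\Delta f^2$ inside. Garcia Garcia and Petrossian-Byrne~\cite{GP} showed that a thin wall with Lorentz factor $\gamma\gg1$ then feels a pressure
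\be \label{eq:GP}
	\cP \simeq -\frac{\Delta f^2}{2}\,\tbd^{\,2}+\frac{\gamma^2}{2}\left(\frac{\Delta f^2}{f^2}\right)^2 f^2\,\tbd^{\,2} \ .
\ee
Their derivation is perturbative in $\Delta f^2/f^2$, and assumes flat spacetime and a quadratic potential. All orders are included there only for a planar wall crossing a monochromatic background at constant speed. For an oscillating axion of mass $m$, they average Eq.\eqref{eq:GP} over time and balance it against the vacuum energy difference $\Delta V$. This gives a constant Lorentz factor $\gamma_\eq$, and a shell of reflected axions with the single energy $2\gamma_\eq^2m$.

In this work we remove these three restrictions, and then solve for the motion of the wall without averaging. Our central result is that a relativistic thin bubble of physical radius $R(t)$, nucleated at time $t_n$, experiences a pressure
\be \label{eq:intro}
	\cP \simeq 2r^2f^2\gamma^2\left(\tbd-\frac{r\dot R}{R^{2+r}}\int_{t_n}^t dt'\,R^{1+r}\,\tbd\right)^2
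	\qquad\text{with}\qquad r\equiv\frac{f^2-\ft^2}{f^2+\ft^2} \ .
\ee
Here $r$ may take any value in $(-1,1)$, the axion potential is arbitrary, and the universe may be expanding. At lowest order in $r$ we recover the $\gamma^2$ term of Eq.\eqref{eq:GP}. The integral is a memory effect due to the curvature of the wall. It is not suppressed by any power of $\gamma$, and for a frozen axion it changes the pressure by a factor that ranges from $4/9$ to $4$.

The motion that follows from Eq.\eqref{eq:intro} differs from the averaged picture even when $\Delta f^2/f^2$ is tiny. For an oscillating axion it is controlled by
\be \label{eq:eps}
	\epsilon\equiv\frac{m\gamma_\eq\sigma}{\Delta V}=\frac13\,m\gamma_\eq R_n \ ,
\ee
where $\sigma$ is the wall tension and $R_n=3\sigma/\Delta V$ the critical radius of a vacuum bubble. This parameter compares the response time of the wall to the period of the axion. If $\epsilon\ll1$, the $\gamma$-factor bursts to $1.6\,\gamma_\eq/\sqrt\epsilon$ twice per period, and the reflected axions have a power-law spectrum. If $\epsilon\gg1$, averaging correctly gives the motion of a smooth wall, but that motion is unstable to ripples. Neither limit supports a smooth wall with a steady terminal velocity. For a frozen axion, by contrast, we find that such a state exists and is linearly stable.

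We proceed as follows. In section~\ref{sec:pressure} we obtain the exact force on a thin wall, derive Eq.\eqref{eq:intro}, and state its error bound. In section~\ref{sec:motion} we solve for the motion of the wall, compute the spectrum of the reflected axions, and study ripples. Section~\ref{sec:conclusions} contains our conclusions. Appendix~\ref{app:bound} proves the error bound, appendix~\ref{app:exact} checks Eq.\eqref{eq:intro} against an exact solution, and appendix~\ref{app:ripples} derives the equation for the ripples.

The closest earlier work is~\cite{GP}, together with its predecessor on dark photons~\cite{GarciaGarcia:2022yqb}. Axion waves around bubbles that move at a prescribed speed, with a step in the axion mass, were studied in~\cite{Lee:2024,Baltabay:2026}. The reduction to a one-dimensional wave equation that we use below appears in~\cite{Lee:2024}. The role of wall curvature in particle production by a linear source was pointed out in~\cite{GKMP}, and intermittent wall motion in a stochastic scalar background was seen on the lattice in~\cite{Wei:2026}. Some of our findings have counterparts in laser-plasma physics. There, spikes in the $\gamma$-factor of a mirror generate high harmonics~\cite{Baeva:2006}, the exponent $-4/3$ arises in emission from electron bunches~\cite{anderBrugge:2010}, and diffracted waves enhance the rippling of accelerated foils~\cite{Sgattoni:2014,Eliasson:2014}. Hydrodynamic corrugation of slow bubble walls is a separate effect, for which see e.g.~\cite{Megevand:2013}.

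\section{Wall Pressure to All Orders}
\label{sec:pressure}

In \ref{sec:junction} we express the force on a thin wall in terms of the axion waves that hit it. In \ref{sec:bubble} we determine those waves for a relativistic bubble, arriving at Eq.\eqref{eq:main}. In \ref{sec:eom} we turn this into a solvable equation of motion, and in \ref{sec:validity} we collect our assumptions.

\subsection{Thin wall with arbitrary motion}
\label{sec:junction}

The axion is described by
\be
	\mathcal L=\frac12 f_\w^2(x)(\partial_\mu\theta)^2-V(\theta) \ ,
\ee
where $f_\w^2$ interpolates between $\ft^2$ and $f^2$ over a proper thickness $L$. Let $\xi$ be the proper distance along the outward normal $n$ of the wall. Integrating the field equation across the layer shows that, as $L\to0$, both $\theta$ and the flux $J\equiv f_\w^2\partial_n\theta$ are independent of $\xi$. Inside the layer we therefore have $(\partial_\mu\theta)^2=(\partial_\parallel\theta)^2-J^2/f_\w^4$, where $(\partial_\parallel\theta)^2$ is contracted with the induced metric. Varying the action with respect to a normal displacement gives the inward pressure
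\be \label{eq:Pjunction}
	\cP=\frac12\int d\xi\,\frac{df_\w^2}{d\xi}\left[(\partial_\parallel\theta)^2-\frac{J^2}{f_\w^4}\right]
	=\frac{f^2-\ft^2}{2}\left[(\partial_\parallel\theta)^2-\frac{J^2}{f^2\ft^2}\right] \ .
\ee
The integrand is a total derivative, so the profile of the wall drops out. This extends to any shape, motion and profile the regulated calculation in appendix~A of~\cite{GP}.

With planar or spherical symmetry $(\partial_\parallel\theta)^2=(\partial_\tau\theta)^2$, where $\tau$ is the proper time of the wall. The waves arriving from outside and from inside have amplitudes
\be
	\cA\equiv\frac12(\partial_\tau+\partial_n)\theta\Big|_\text{out}
	\qquad\text{and}\qquad
	\cB\equiv\frac12(\partial_\tau-\partial_n)\theta\Big|_\text{in} \ .
\ee
Continuity of the flux reads $f^2(2\cA-\partial_\tau\theta)=\ft^2(\partial_\tau\theta-2\cB)$, and so
\be \label{eq:match}
	\partial_\tau\theta=(1+r)\cA+(1-r)\cB \ , \qquad J=f^2(1-r)(\cA-\cB) \ .
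\ee
Substituting in Eq.\eqref{eq:Pjunction}, and using $f^2(1-r)=\ft^2(1+r)$, we find
\be \label{eq:PAB}
	\cP=2r^2\left(f^2\cA^2-\ft^2\cB^2\right)+2(f^2-\ft^2)(1-r^2)\,\cA\,\cB \ .
\ee
This is exact for a thin wall. The task that remains is to find $\cA$ and $\cB$, which include the waves that the wall has itself emitted at earlier times.

\subsection{Relativistic bubbles in an expanding universe}
\label{sec:bubble}

Consider a flat FRW universe with scale factor $a$, conformal time $\eta$ and comoving radius $\chi$. We write $x^\pm=\eta\pm\chi$ and $\varrho=a\chi$. The wall lies at $\varrho=R(t)$ and has peculiar velocity $v$, so that $\dot R=v+HR$. We split $\theta=\tb(t)+\delta\theta$, where $\tb$ solves the homogeneous equation with decay constant $f$. As in~\cite{GP}, $\delta\theta$ and its time derivative vanish at nucleation. We do not assume that $\delta\theta$ stays small. On either side of the wall, $\psi\equiv\varrho\,\delta\theta$ obeys
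\be \label{eq:psi}
	\partial_+\partial_-\psi=-\frac{a^2\varrho}{4}\,j
	\qquad\text{with}\qquad
	j\equiv\frac{V'(\theta)}{f_\w^2}-\frac{V'(\tb)}{f^2}-(\dot H+2H^2)\,\delta\theta \ .
\ee

In terms of the Doppler factor $w\equiv\gamma(1+v)$, derivatives on the wall are $\partial_\tau\pm\partial_n=2w^{\pm1}\partial_\pm/a$. Thus $\cA=wD/2$ and $\cB=Q/(2w)$, where
\begin{align}
	D&\equiv\frac2a\,\partial_+\theta\Big|_\text{out}=\tbd-\left(H+\frac1R\right)\delta\theta+\frac{2F}{aR} \ , & F&\equiv\partial_+\psi\big|_\text{out} \ , \label{eq:D}\\
	Q&\equiv\frac2a\,\partial_-\theta\Big|_\text{in}=\tbd-\left(H-\frac1R\right)\delta\theta+\frac{2G}{aR} \ , & G&\equiv\partial_-\psi\big|_\text{in} \ . \label{eq:Q}
\end{align}
From now on $\delta\theta(t)$ refers to the value on the wall, unless stated otherwise. Eq.\eqref{eq:PAB} and the first of Eq.\eqref{eq:match} become
\begin{align}
	\cP&=\frac12r^2f^2w^2D^2+\frac12(f^2-\ft^2)(1-r^2)DQ-\frac{r^2\ft^2}{2w^2}\,Q^2 \ , \label{eq:PDQ}\\
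	\tbd+\frac{d\,\delta\theta}{dt}&=\frac12(1+r)(1+v)D+\frac12(1-r)(1-v)Q \ . \label{eq:transport}
\end{align}
No approximation has been made so far. As a check, setting $D=Q=\tbd$ in Eq.\eqref{eq:PDQ} and expanding in $\Delta f^2$ gives both terms of Eq.\eqref{eq:GP}.

Two simplifications occur when $\gamma\gg1$. First, $Q$ is multiplied by $1-v$ in Eq.\eqref{eq:transport}, since waves inside the bubble barely catch up with the wall. Second, the disturbance outside is confined to a shell between the wall and the light front emitted at nucleation. Its thickness
\be
	\ell(t)\equiv a(t)\int_{t_n}^t dt'\,\frac{1-v}{a}
\ee
is tiny, so an incoming ray has no room to build up a sizeable $F$. Dropping $Q$ and $F$ and setting $v\to1$, Eq.\eqref{eq:D} and \eqref{eq:transport} close into a linear equation that contains neither $\gamma$ nor the potential:
\be \label{eq:delta0}
	\frac{d\,\delta\theta_0}{dt}+(1+r)\frac{\dot R}{R}\,\delta\theta_0=r\,\tbd
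	\qquad\Rightarrow\qquad
	\delta\theta_0=\frac{r}{R^{1+r}}\int_{t_n}^t dt'\,R^{1+r}\,\tbd \ .
\ee
The pressure is then
\be \label{eq:main}
	\boxed{\ \cP\simeq2r^2f^2\gamma^2D_0^2 \qquad\text{with}\qquad D_0\equiv\tbd-\frac{\dot R}{R}\,\delta\theta_0\ } \ .
\ee
The second term of $D_0$ has a simple origin. The reflected shell is diluted as it spreads, and the wall sees this dilution as an extra incoming wave. It is of relative order $r$, in agreement with the finding of~\cite{GP} that planar and spherical walls feel the same pressure at leading order.

\paragraph{Error bound:}
The steps above can be made precise. Define
\be
	N(t)\equiv\sup|j| \ , \qquad \Omega(t)\equiv\sup|\tbd|+N(t)R(t) \ , \qquad I(t)\equiv\int_{t_n}^t dt'\,\frac{1-v}{R} \ ,
\ee
where the suprema run over all space and all times up to $t$. Suppose that, up to time $t$,
\be \label{eq:hyp}
	0\leq v<1 \ , \qquad 0\leq HR\leq1 \ , \qquad \ell\leq R \ .
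\ee
We prove in appendix~\ref{app:bound} that any piecewise smooth solution satisfies
\be \label{eq:bound}
	|D-D_0|\leq C\,\Omega\left(\frac{\ell}{R}+\frac1{\gamma^2}\right)
	\qquad\text{and}\qquad |Q|\leq C\,\Omega \ ,
\ee
with a constant $C$ that depends only on $r$ and $I$. By Eq.\eqref{eq:PDQ}, the relative error of Eq.\eqref{eq:main} is then of order $(\Omega/|D_0|)(\ell/R+\gamma^{-2})$, whenever this is small. For small $r$ its coefficient includes a factor $1/|r|$, because the cross term in Eq.\eqref{eq:PDQ} is linear in $r$.

These conditions are mild. For a vacuum bubble in flat space~\cite{Coleman:1977py} one has $\ell\leq R_n$ and $I\leq\ln2$. A later stage at large $\gamma$ adds only $\cO(R/\gamma^2)$ to $\ell$ and $\cO(\gamma^{-2}\ln(R/R_n))$ to $I$. In flat space and during radiation domination $\dot H+2H^2=0$. For a periodic potential, $N$ is then bounded by $\sup|V'|\,(2/f^2+1/\ft^2)$, with no reference to the solution. In other eras $N$ also involves $H^2|\delta\theta|$. Typically $\Omega\sim|\tbd|$ for a frozen axion, while for an oscillating one $\Omega$ is $mR$ times the amplitude of $\tbd$. The relative errors are then of order $R_n/R+\gamma^{-2}$ and $mR_n+mR/\gamma^2$ respectively.

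\subsection{Equation of motion of the wall}
\label{sec:eom}

The Nambu-Goto equation for a bubble in an FRW background is
\be
	\frac{d(\gamma v)}{dt}+3H\gamma v+\frac{2\gamma}{R}=\frac{\Delta V-\cP}{\sigma} \ .
\ee
Let $g\equiv\Delta V/\sigma=3/R_n$. For $\gamma\gg1$, Eq.\eqref{eq:main} turns this into
\be \label{eq:riccati}
	\dot\gamma+\left(3H+\frac2R\right)\gamma=g-\frac{2r^2f^2D_0^2}{\sigma}\,\gamma^2 \ .
\ee
Up to corrections of relative order $\ell/R$ the wall follows a light cone, $\dot R=1+HR$. Hence $R(t)$ and $D_0(t)$ are known before $\gamma(t)$ is. Eq.\eqref{eq:riccati} is therefore a Riccati equation, and it is solved by $\gamma=X/Y$ with
\be \label{eq:linear}
	\dot X=gY-\left(3H+\frac2R\right)X \ , \qquad \dot Y=\frac{2r^2f^2D_0^2}{\sigma}\,X \ .
\ee
Together with Eq.\eqref{eq:delta0}, this reduces the nonlinear free-boundary problem to linear ordinary differential equations.

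\subsection{Regime of validity}
\label{sec:validity}

We use the two-derivative axion theory of~\cite{GP}, and neglect plasma friction and the self-gravity of the wall. The thin-wall limit requires $L$ to be shorter than every time scale in the wall frame. This means that $\gamma mL$ and $\gamma L/R$ must be small, and so must $L$ times the proper acceleration. The last condition holds throughout the motions found below if $L\ll R_n$. Eq.\eqref{eq:bound} is a statement about the thin-wall equations, and does not include corrections from finite $L$.

\section{Aspects of Wall Dynamics}
\label{sec:motion}

We now apply Eq.\eqref{eq:riccati} to an axion background produced by misalignment. We treat frozen axions in \ref{sec:frozen} and oscillating axions in \ref{sec:osc}. In \ref{sec:spectrum} we compute the spectrum of the reflected shell, and in \ref{sec:ripples} we ask whether the wall remains smooth.

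\subsection{Frozen axions}
\label{sec:frozen}

For $m\ll H$ during radiation domination, the background rolls slowly from its initial value $\theta_i$, with $\tbd\simeq-V'(\theta_i)/(5Hf^2)$. This is nearly constant while $R\ll H^{-1}$. For $R\gg R_n$, Eq.\eqref{eq:delta0} then gives $\delta\theta_0=r\tbd R/(2+r)$ and $D_0=2\tbd/(2+r)$. The pressure is
\be \label{eq:Pfrozen}
	\cP\simeq8\gamma^2\left(\frac{\Delta f^2}{4f^2+\Delta f^2}\right)^2f^2\,\tbd^{\,2} \ .
\ee
Inserting the exact plane-wave reflection probability $r^2$ in Eq.\eqref{eq:GP} would have given $2r^2f^2\gamma^2\tbd^{\,2}$. The true answer differs from this by $(1+r/2)^{-2}$, which tends to $4/9$ for $\ft\ll f$ and to $4$ for $\ft\gg f$. A bubble therefore distinguishes an increase in the decay constant from a decrease with the same reflectivity. Appendix~\ref{app:exact} confirms Eq.\eqref{eq:Pfrozen} independently.

Eq.\eqref{eq:riccati} now reads $d\gamma/dR+2\gamma/R=g(1-\gamma^2/\gamma_\infty^2)$. The solution that matches onto the vacuum trajectory $\gamma=R/R_n$ is
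\be
	\gamma=\gamma_\infty\left(\coth\frac{gR}{\gamma_\infty}-\frac{\gamma_\infty}{gR}\right)
	\qquad\text{with}\qquad
	\gamma_\infty=\frac{4f^2+\Delta f^2}{|\Delta f^2|}\sqrt{\frac{\Delta V}{8f^2\tbd^{\,2}}} \ ,
\ee
as can be checked by substitution. It describes the whole passage from runaway to terminal velocity.

\subsection{Oscillating axions}
\label{sec:osc}

Integrating Eq.\eqref{eq:delta0} by parts gives $|\delta\theta_0|\leq2|r|\sup|\tb|$. The memory term is therefore negligible once $mR\gg1$, and $D_0\simeq\tbd$. In the harmonic regime we have $\tb\propto\sin\varphi$, with $\varphi=mt+\text{const.}$, and $f^2\tbd^{\,2}=2\rho_\theta\cos^2\varphi$, where $\rho_\theta$ is the axion energy density. The time-averaged force balance defines
\be
	\gamma_\eq^2\equiv\frac{\Delta V}{2r^2\rho_\theta} \ ,
\ee
which for small $r$ is the terminal value of~\cite{GP}. For $mR\gg\max\{1,\epsilon\}$ we may drop the $3H+2/R$ term and treat $\rho_\theta$ as constant over many periods. With $y\equiv\gamma/\gamma_\eq$, and $\epsilon$ as in Eq.\eqref{eq:eps}, the equation of motion is
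\be \label{eq:y}
	\epsilon\,\frac{dy}{d\varphi}=1-2y^2\cos^2\varphi \ .
\ee
It is solved by $y=X/(\epsilon X')$, where $X$ obeys the Mathieu equation
\be
	\epsilon^2X''=(1+\cos2\varphi)\,X \ .
\ee
The matrix that advances $(X,X')$ by $\Delta\varphi=\pi$ has strictly positive entries. By the Perron-Frobenius theorem, every positive solution of Eq.\eqref{eq:y} converges to a unique $\pi$-periodic one, given by the growing Floquet mode.

Dividing Eq.\eqref{eq:y} by $y^2$ gives
\be \label{eq:identity}
	\frac1{y^2}=2\cos^2\varphi-\frac{d}{d\varphi}\left(\frac\epsilon y\right)
	\qquad\Rightarrow\qquad
	\left\langle\gamma^{-2}\right\rangle=\gamma_\eq^{-2} \ ,
\ee
where the brackets denote an average over one period. Similarly, averaging Eq.\eqref{eq:y} gives $\langle\cP\rangle=\Delta V$. For every $\epsilon$, then, $\gamma_\eq$ correctly determines the mean velocity of the wall, and on average all of the released energy goes to the axion. The instantaneous motion, however, depends strongly on $\epsilon$.

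\paragraph{Large inertia:}
For $\epsilon\gg1$ the wall cannot follow the oscillations, and
\be \label{eq:heavy}
	y=1-\frac{\sin2\varphi}{2\epsilon}+\cO(\epsilon^{-2}) \ .
\ee
This is the regime in which the pressure may be replaced by its average.

\paragraph{Small inertia:}
For $\epsilon\ll1$ the forces balance at each instant,
\be \label{eq:light}
	y\simeq\frac{1}{\sqrt2\,|\cos\varphi|} \qquad\text{for}\qquad |\cos\varphi|\gg\sqrt\epsilon \ .
\ee
Near a turning point of the axion the friction switches off, and inertia matters again. Setting $\varphi-\pi/2=2^{-1/4}\sqrt\epsilon\,u$, the Mathieu equation becomes $d^2X/du^2=u^2X$ at leading order. Matching to Eq.\eqref{eq:light} selects the solution that decays as $u\to-\infty$. This is the parabolic cylinder function $X=U(0,-\sqrt2\,u)$~\cite{DLMF}, and
\be \label{eq:burst}
	\gamma\simeq\frac{\gamma_\eq}{2^{1/4}\sqrt\epsilon}\,\frac{X}{dX/du} \ .
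\ee
At $u\to+\infty$ this returns to Eq.\eqref{eq:light}. The last factor equals $\Gamma(\frac14)/(2\Gamma(\frac34))\simeq1.48$ at $u=0$, and reaches its maximum of $1.85$ at $u\simeq0.54$. The wall therefore undergoes bursts that last a time $\sim\sqrt\epsilon/m$ and peak at
\be
	\gamma_\text{max}\simeq1.6\,\frac{\gamma_\eq}{\sqrt\epsilon} \ .
\ee
During a burst $|D_0|$ is only $\sqrt\epsilon$ times its amplitude. The error quoted below Eq.\eqref{eq:bound} must accordingly be small compared with $\sqrt\epsilon$. For large $\gamma_\eq$ this is a very weak requirement.

Small inertia is the relevant case for the examples of~\cite{GP}. These take $R_n=L$ and impose $\gamma_\eq mL<1$, which forces $\epsilon<1/3$. The benchmark in section~3.3 of that paper has $m\simeq0.2$~eV, $\gamma_\eq\simeq10^{12}$ and $R_n^{-1}=3$~TeV, so that $\epsilon\simeq0.02$. Its $\gamma$-factor is thus far from constant. We caution that for $R_n\sim L$ the thin-wall approximation is marginal during the bursts, where the proper acceleration is of order $g$. Eq.\eqref{eq:burst} is under control for $L\ll R_n$.

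\subsection{Spectrum of the axion shells}
\label{sec:spectrum}

The oscillating part of the reflected field leaves the wall with $\delta\theta\simeq r\tb\propto\sin\varphi$. In a time $dt$ the wall adds a layer of thickness $(1-v)dt\simeq dt/(2\gamma^2)$ to the shell. Let $\Psi$ be the depth within the shell, in units of $(2\gamma_\eq^2m)^{-1}$. Eq.\eqref{eq:identity} lets us integrate this exactly:
\be \label{eq:Psi}
	\Psi=\int\frac{d\varphi}{y^2}=\varphi+\frac12\sin2\varphi-\frac\epsilon y \ .
\ee
Under $\varphi\to\varphi+\pi$ the field changes sign and $\Psi\to\Psi+\pi$. For any $\epsilon$, the shell therefore consists of the odd harmonics
\be
	\omega_n=2n\gamma_\eq^2m \ , \qquad n=1,3,5,\dots
\ee
Its energy density is proportional to $(d\sin\varphi/d\Psi)^2$. The average of this quantity over $\Psi$ is $\langle y^2\cos^2\varphi\rangle=1/2$. By Parseval's theorem, the fraction of the energy in the $n$-th harmonic is
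\be \label{eq:Fn}
	\mathcal F_n=\left|\frac1\pi\int_0^{2\pi}d\varphi\,\cos\varphi\;e^{-in\Psi(\varphi)}\right|^2 \ , \qquad \sum_n\mathcal F_n=1 \ .
\ee

For $\epsilon\gg1$, Eq.\eqref{eq:heavy} gives $\Psi\simeq\varphi+\text{const.}$, and we recover the single line of~\cite{GP}. For $\epsilon\to0$ the last term of Eq.\eqref{eq:Psi} drops out. The expansion $e^{-iz\sin\alpha}=\sum_lJ_l(z)e^{-il\alpha}$, with $\alpha=2\varphi$, then yields
\be \label{eq:bessel}
	\mathcal F_n=\left[J_{\frac{n-1}{2}}\!\left(\frac n2\right)-J_{\frac{n+1}{2}}\!\left(\frac n2\right)\right]^2 \ .
\ee
The first values are $\mathcal F_1\simeq0.48$, $\mathcal F_3\simeq0.11$ and $\mathcal F_5\simeq0.05$. At large $n$ we may use $J_\nu(z)\simeq(2/\nu)^{1/3}\text{Ai}\big((2/\nu)^{1/3}(\nu-z)\big)$~\cite{DLMF} to obtain
\be
	\mathcal F_n\simeq\text{Ai}'(0)^2\left(\frac4n\right)^{4/3}\simeq0.43\,n^{-4/3} \ .
\ee
The integral in Eq.\eqref{eq:Fn} is then dominated by $|\cos\varphi|\sim n^{-1/3}$. The neglected phase is $n\epsilon/y\sim\epsilon\,n^{2/3}$, so the power law extends up to $n\sim\epsilon^{-3/2}$.

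This tail is hard. The fraction of the energy above a frequency $\omega\gg\omega_1$ is about $0.64\,(\omega_1/\omega)^{1/3}$, so for small enough $\epsilon$ a tenth of it lies above $260\,\omega_1$. The total energy, and hence the contribution to $\Delta N_\text{eff}$ estimated in~\cite{GP}, is unchanged. The relic axions, however, are not monochromatic even at emission.

\subsection{Ripples}
\label{sec:ripples}

So far we have assumed that the wall stays spherical. To test this, consider a patch that is small enough to be planar, and work in its mean rest frame with time coordinate $t$. We displace the wall by $\zeta(t)\cos kx$, with $k\gg m$ and $k\gg\gamma/R$. The axion mass can then be neglected, and so can $\cB$, which is suppressed by $\gamma^{-2}$ relative to $\cA$. As we show in appendix~\ref{app:ripples}, linearizing Eq.\eqref{eq:Pjunction} gives
\be \label{eq:ripple}
	\sigma\left(\partial_t^2+k^2\right)\zeta=-2r^2f^2\cA\,Z(\partial_t)\big[\cA\,\zeta\big] \ , \qquad
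	Z(s)\equiv(1+r)\frac{s^2}{q}+(1-r)\,q \ .
\ee
Here $q(s)\equiv\sqrt{s^2+k^2}$, with $\text{Re}\,q>0$ for $\text{Re}\,s>0$, is the rate at which the scattered field decays away from the wall.

\paragraph{Frozen axions:}
At terminal velocity $\cA$ is constant and $2r^2f^2\cA^2=\Delta V$. A mode $\zeta\propto e^{st}$ must satisfy
\be
	s+\frac{k^2}{s}+g\left[(1+r)\frac sq+(1-r)\frac qs\right]=0 \ .
\ee
If $\text{Re}\,s>0$, then $1+k^2/s^2$ avoids the negative real axis, and $q/s$ is its principal square root. The real part of the left-hand side is then strictly positive. There are thus no growing modes, for any $k$ and any $r$.

\paragraph{Oscillating axions:}
Now take $\epsilon\gg1$, so that the wall is nearly at rest in this frame. We have $\cA=\cA_0\cos\omega t$, with $\omega=\gamma_\eq m=\epsilon g$ and $r^2f^2\cA_0^2=\Delta V$. Inserting $\zeta=\sum_n\zeta_ne^{s_nt}$, with $s_n=s+2in\omega$, Eq.\eqref{eq:ripple} becomes
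\be \label{eq:floquet}
	(s_n^2+k^2)\,\zeta_n=-\frac g2\Big[Z(s_n+i\omega)(\zeta_n+\zeta_{n+1})+Z(s_n-i\omega)(\zeta_n+\zeta_{n-1})\Big] \ .
\ee
At $k=0$ and leading order in $1/\epsilon$ this gives $s=-2g$, which is the proper-time relaxation rate implied by Eq.\eqref{eq:y}.

Something different happens at $k=\omega/2$. An incoming axion can then convert into a ripple and an axion that grazes the wall, each of frequency $\omega/2$. To follow this resonance, set $s=-i\omega/2+\lambda$ with $|\lambda|\ll\omega$, and let $q_*\equiv q(s+i\omega)$. Up to relative corrections of order $\lambda/\omega$,
\begin{align}
	q_*^2&=i\omega\lambda \ , & s^2+k^2&=-q_*^2 \ , \nonumber\\
	Z(s+i\omega)&=-\frac{(1+r)\,\omega^2}{4q_*} \ , & Z(s-i\omega)&=-\frac{i(17+r)\,\omega}{4\sqrt2} \ .
\end{align}
No other term in Eq.\eqref{eq:floquet} is resonant. For $n\neq0$ we have $|s_n^2+k^2|\gtrsim n^2\omega^2$, whereas the remaining factors of $Z$ grow only as $|n|\omega$. Hence $\zeta_1/\zeta_0=\cO(g/q_*)$, and the other sidebands are smaller still. The $n=0$ equation reduces to
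\be \label{eq:cubic}
	q_*^3+\frac{i(17+r)}{8\sqrt2}\,g\,\omega\,q_*+\frac{1+r}{8}\,g\,\omega^2=0 \ .
\ee
Its roots have $|q_*|\sim\omega\,\epsilon^{-1/3}$, so all the terms we dropped are of relative order $\epsilon^{-2/3}$. The same is true of the residual oscillation of the wall in Eq.\eqref{eq:heavy}, as explained in appendix~\ref{app:ripples}.

At leading order one root is $q_*=\frac12e^{i\pi/3}\big[(1+r)g\omega^2\big]^{1/3}$. It has $\text{Re}\,q_*>0$, so the scattered field decays away from the wall. It also has $\text{Re}\,\lambda=\text{Im}(q_*^2)/\omega>0$, so the mode grows. Including the middle term of Eq.\eqref{eq:cubic} to first order, the growth rate is
\be \label{eq:rate}
	\text{Re}\,\lambda=\frac{\Delta V}{\sigma}\left[\frac{\sqrt3}{8}(1+r)^{2/3}\,\epsilon^{1/3}-\frac{17+r}{12\sqrt2}+\cO(\epsilon^{-1/3})\right] \ .
\ee
The wall is therefore unstable for large enough $\epsilon$. For small $r$, the first term overtakes the second at $\epsilon\approx10^2$. Asymptotically the ripples grow faster than the wall relaxes to $\gamma_\eq$, by a factor of order $\epsilon^{1/3}$. The rate remains finite as $r\to0$, because a weaker coupling is compensated by a larger incoming amplitude at equilibrium.

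On an expanding bubble $k$ redshifts as $1/R$, so each mode eventually leaves the resonance, whose relative width is $\epsilon^{-2/3}$. The growth rate in cosmic time is $\text{Re}\,\lambda/\gamma_\eq\sim m\,\epsilon^{-2/3}$. As a rough estimate, a mode then gains $mR\,\epsilon^{-4/3}$ e-folds, and we expect the ripples to matter once $mR\gg\epsilon^{4/3}$.

\section{Discussion and outlook}
\label{sec:conclusions}

We have extended the axion friction law of~\cite{GP} to any change in decay constant, any axion potential and an expanding universe. The outcome is Eq.\eqref{eq:intro}, with the error bound of Eq.\eqref{eq:bound}. The $\gamma^2$ growth of the pressure persists to all orders. Its coefficient acquires a memory of the expansion of the bubble, which is important for a frozen axion and fades for an oscillating one.

Since that coefficient does not depend on $\gamma$, the backreaction on the wall can be solved. A frozen axion leads to a linearly stable terminal velocity. For an oscillating axion, the mean velocity and the total energy transfer found by averaging are correct for a smooth wall. The picture of a steady wall behind a monochromatic shell, however, fails in both limits of $\epsilon$. At small $\epsilon$ it is replaced by the bursts of Eq.\eqref{eq:burst} and the spectrum of Eq.\eqref{eq:bessel}. At large $\epsilon$ it is subject to the instability of Eq.\eqref{eq:rate}.

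\paragraph{Outlook.}
Several questions remain open. We have not determined the stability of the wall for $\epsilon\lesssim10^2$, nor followed the ripples into the nonlinear regime, where they may change the friction and the gravitational wave signal. For $R_n\sim L$, a calculation at finite thickness is needed to decide whether the axion recaptures the wall after each burst or lets it run away. Finally, Eq.\eqref{eq:Pjunction} holds for walls of any shape, but our bound applies only to expanding spheres. For a collapsing domain wall the reflected shell is focused, and it would be interesting to work out the corresponding memory term.

\appendix

\section{Appendix -- Bounding the remainders}
\label{app:bound}

Here we prove Eq.\eqref{eq:bound} under the conditions of Eq.\eqref{eq:hyp}. These conditions imply that $a$, $R$, $\ell$, $N$ and $\Omega$ are non-decreasing. They also give
\be \label{eq:time}
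	\int_{t_n}^t dt'\,(1-v)\leq\ell \qquad\text{and}\qquad t-t_n\leq R+\ell\leq2R \ .
\ee
Let $\delta_*(t)$ and $G_*(t)$ be the suprema of $|\delta\theta|$ and $|G|$ on the wall up to time $t$. The constant $C$ may change from line to line, but depends only on $r$ and $I$.

\paragraph{Outside the bubble:}
By causality, $\psi$ vanishes on the light front emitted at nucleation, and so does its tangential derivative $\partial_+\psi$. We integrate Eq.\eqref{eq:psi} at fixed $x^+$ from this front to the wall. The range of $x^-$ is $\ell/a$, and along the way $\varrho\leq R+\ell/2$. Therefore
\be \label{eq:Fbound}
	|F|\leq\frac14\,a\,\ell\left(R+\frac\ell2\right)N\leq\frac38\,aR\,\ell N \ .
\ee

\paragraph{Inside the bubble:}
Follow the ray of fixed $x^-$ backwards from the wall. It ends either on the initial slice, where $\partial_-\psi=0$, or at the origin. At the origin $\psi=0$, so $\partial_-\psi=-\partial_+\psi$. In this case we continue backwards at fixed $x^+$, until we reach the initial slice or an earlier point of the wall. Each leg has coordinate length at most $2R/a$, and $\varrho\leq R$ on both. Eq.\eqref{eq:psi} then gives
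\be \label{eq:G1}
	G_*\leq\sup\big|\partial_+\psi\big|_\text{in}+aR^2N \ ,
\ee
where the supremum is over the inner side of the wall up to time $t$.

By Eq.\eqref{eq:match}, the wave entering the bubble is $(2/a)\,\partial_+\theta|_\text{in}=(1+r)D-rQ/w^2$. Using Eq.\eqref{eq:D} and \eqref{eq:Q}, this is equivalent to
\be
	\partial_+\psi\big|_\text{in}=-\frac{rG}{w^2}+(1+r)F+\frac{ra}{2}\left[\left(1-\frac1{w^2}\right)R\left(\tbd-H\delta\theta\right)-\left(1+\frac1{w^2}\right)\delta\theta\right] \ .
\ee
Since $w\geq1$, $HR\leq1$ and $\ell\leq R$, the right-hand side is at most $|r|G_*+Ca(R\Omega+\delta_*)$ in absolute value. We insert this in Eq.\eqref{eq:G1} and use $|r|<1$ to solve for $G_*$. This accounts for any number of internal reflections, and yields
\be \label{eq:Q1}
	G_*\leq Ca\,(R\Omega+\delta_*) \qquad\Rightarrow\qquad |Q|\leq C\left(\Omega+\frac{\delta_*}{R}\right) \ .
\ee

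\paragraph{On the wall:}
Substituting Eq.\eqref{eq:D} in Eq.\eqref{eq:transport}, and writing $b\equiv\frac12(1+r)(1+v)>0$, we have
\be \label{eq:exactODE}
	\frac{d\,\delta\theta}{dt}+b\left(H+\frac1R\right)\delta\theta=(b-1)\,\tbd+\frac{2bF}{aR}+\frac12(1-r)(1-v)Q \ .
\ee
The damping coefficient on the left is positive. Eq.\eqref{eq:time}, \eqref{eq:Fbound} and \eqref{eq:Q1} therefore imply
\be
	\delta_*(t)\leq C\,\Omega R+C\int_{t_n}^t dt'\,\frac{1-v}{R}\,\delta_* \ .
\ee
Gr\"onwall's inequality gives $\delta_*\leq C\,\Omega R\,e^{CI}$. Together with Eq.\eqref{eq:Q1}, this proves $|Q|\leq C\Omega$.

We can now compare Eq.\eqref{eq:exactODE} with Eq.\eqref{eq:delta0}. We have $b=1+r+\cO(1-v)$ and $H+1/R=\dot R/R+(1-v)/R$, while $\delta\theta/R$, $H\delta\theta$ and $Q$ are all bounded by $C\Omega$. Thus
\be
	\left|\frac{d}{dt}\Big[R^{1+r}(\delta\theta-\delta\theta_0)\Big]\right|\leq C\,R^{1+r}\Big[(1-v)\,\Omega+\ell N\Big] \ .
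\ee
Since $R^{1+r}$ is non-decreasing, integrating and using Eq.\eqref{eq:time} gives $|\delta\theta-\delta\theta_0|\leq C\Omega\ell$. Finally,
\be
	D-D_0=-\frac{\dot R}{R}(\delta\theta-\delta\theta_0)-\frac{1-v}{R}\,\delta\theta+\frac{2F}{aR} \ .
\ee
With $\dot R\leq2$ and $1-v\leq\gamma^{-2}$, the three terms are bounded by $C\Omega\ell/R$, $C\Omega/\gamma^2$ and $\Omega\ell/R$ respectively. This completes the proof.

\section{Appendix -- An exact solution}
\label{app:exact}

Consider flat space with $V=0$, a background $\tb=\mu t$, and a bubble of radius $R=vt$ with any constant $0<v<1$. The field
\be
	\theta=\begin{cases}
		c\,t & \quad\text{for}\quad \chi<vt \\[2pt]
		\mu t+\dfrac{(c-\mu)\,v}{(1-v)^2}\,\dfrac{(t-\chi)^2}{\chi} & \quad\text{for}\quad vt<\chi<t \\[8pt]
		\mu t & \quad\text{for}\quad \chi>t
	\end{cases}
\ee
solves the wave equation in each region. It is continuous at the wall, and has continuous first derivatives on the light cone. The normal derivative at the wall is $\gamma vc$ on the inside and $\gamma\,[v\mu-(c-\mu)(1+2v)/v]$ on the outside. Continuity of $J$ fixes $c$, and Eq.\eqref{eq:Pjunction} gives the pressure:
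\be
	c=\frac{(1+v)^2f^2\mu}{(1+2v)f^2+v^2\ft^2} \ , \qquad
	\cP=\frac{f^2-\ft^2}{2}\,\gamma^2c^2\left(1-\frac{v^2\ft^2}{f^2}\right) \ .
\ee
As $v\to0$ we obtain $\cP=-\Delta f^2\mu^2/2$, the first term of Eq.\eqref{eq:GP}. As $v\to1$ we have $c\to4f^2\mu/(4f^2+\Delta f^2)$, and the pressure reduces to Eq.\eqref{eq:Pfrozen} to all orders in $\Delta f^2/f^2$.

\section{Appendix -- Perturbing the junction conditions}
\label{app:ripples}

For a wall at rest at $z=0$, with $\cB=0$, the massless background is $\theta=h(t+z)+r\,h(t-z)$ outside and $\theta=(1+r)\,h(t+z)$ inside. The incoming amplitude is $\cA=\dot h(t)$. On the wall,
\be
	\partial_t\theta=(1+r)\cA \ , \qquad \partial_z^2\theta=(1+r)\dot\cA \ , \qquad J=f^2(1-r)\cA=\ft^2(1+r)\cA \ .
\ee
We displace the wall by $\zeta$ and perturb the field by $\vartheta$, omitting the common factor $\cos kx$. With no further incoming waves, $\partial_z\vartheta=\mp\hat q\,\vartheta$ outside and inside respectively, where $\hat q\equiv q(\partial_t)$. To first order the induced metric is unchanged, and the normal derivative acts on the background as $\partial_z+\dot\zeta\,\partial_t$. The changes in the field and in the flux on the displaced wall are thus
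\be
	\beta=\vartheta+\frac{J\zeta}{f_\w^2}
	\qquad\text{and}\qquad
	\delta J=f_\w^2\Big[\mp\hat q\,\vartheta+(1+r)\,\partial_t(\cA\zeta)\Big] \ .
\ee
Both must agree on the two sides. Solving these conditions,
\begin{align}
	\hat q\,\beta&=(1-r^2)\,\hat q\,(\cA\zeta)+r(1+r)\,\partial_t(\cA\zeta) \ , \label{eq:beta}\\
	\delta J/f^2&=(1-r^2)\,\partial_t(\cA\zeta)-r(1-r)\,\hat q\,(\cA\zeta) \ .
\end{align}
The variation of Eq.\eqref{eq:Pjunction} is then
\be
	\delta\cP=2rf^2\cA\left(\dot\beta-\frac{\delta J}{f^2}\right)=2r^2f^2\cA\left[(1+r)\,\hat q^{-1}\partial_t^2+(1-r)\,\hat q\right](\cA\zeta) \ .
\ee
The linearized Nambu-Goto equation, $\sigma(\partial_t^2+k^2)\zeta=-\delta\cP$, is Eq.\eqref{eq:ripple}.

For an oscillating axion the unperturbed wall is not exactly at rest. It lies at $z_0\simeq g\cos(2\omega t)/(4\omega^2)$, so $\omega z_0$ and $\dot z_0$ are $\cO(1/\epsilon)$. Expanding the matching conditions about $z=0$ adds terms of this relative order, with the same periodicity and with no inverse powers of $\hat q$. Their largest effect is in Eq.\eqref{eq:beta}, where they shift the small eigenvalue $q_*$ by at most $\cO(\omega/\epsilon)$. This is a relative correction of order $\epsilon^{-2/3}$. The Nambu-Goto operator changes by $\cO(g^2)$, which is negligible next to $q_*^2$. Neither effect alters the two terms displayed in Eq.\eqref{eq:rate}. The axion mass adds a term of order $m^2$ to $q_*^2$. This is within the same error for $\epsilon^{2/3}\lesssim\gamma_\eq$, which follows from the condition $mR_n\ll1$ of section~\ref{sec:bubble}.

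\end{document}
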